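# An explicit measure on the sets of isomorphism of a linear operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershynin's randomized principle of restricted invertibility states that a contraction $T$ on a Hilbert space has a random set of $\varepsilon$-isomorphism which contains each index $i$ with probability at least $c\varepsilon^2\|Te_i\|^2$. We give a formula for the law of such a set and verify the estimate directly, with $c=1/41$. In finite dimensions, the proof needs only a Schur complement and a double count.

## 1. Introduction

### 1.1. Random selection by weights

A subset chosen by independent coin tosses is usually a poor way to extract an almost orthogonal family from a given system of vectors, since one parallel pair spoils the whole sample. A natural remedy is to reweight the samples, so that a subset becomes unlikely as its Gram matrix approaches the limits of what is allowed. One must then show that the reweighting does not make any individual vector too rare. This note shows that, when the weight is the square of a suitable determinant, the verification takes about a page.

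### 1.2. Sets of isomorphism

Let $H$ be a real or complex Hilbert space with a finite or countable orthonormal basis $(e_i)$. The following notion comes from [8].

**Definition 1.1.** Let $T$ be a bounded operator on $H$ and $0<\varepsilon<1$. We write $\Sigma(T,\varepsilon)$ for the family of index sets $\sigma$ such that

$$
(1-\varepsilon)\sum_{i\in\sigma}\|a_iTe_i\|^2\le\Big\|\sum_{i\in\sigma}a_iTe_i\Big\|^2\le(1+\varepsilon)\sum_{i\in\sigma}\|a_iTe_i\|^2 \tag{1}
$$

for all finitely supported scalars $(a_i)$. Its members are the *sets of $\varepsilon$-isomorphism* of $T$.

By continuity, (1) then holds whenever $\sum_{i\in\sigma}\|a_iTe_i\|^2<\infty$. We prove the main theorem of [8], with a numerical constant.

**Theorem 1.2** (Vershynin). *If $\|T\|\le1$ and $0<\varepsilon<1$, then $\Sigma(T,\varepsilon)$ carries a probability measure $\nu$ with*

$$
\nu\{\sigma : i\in\sigma\}\ \ge\ \frac{\varepsilon^2}{41}\,\|Te_i\|^2\qquad\text{for all } i. \tag{2}
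$$

In finite dimensions our measure is the following. Let $I+\varepsilon S_\sigma$ be the Gram matrix of the normalized vectors $Te_i/\|Te_i\|$, $i\in\sigma$, where zero vectors are discarded. Among the sets with $\|S_\sigma\|<1$, we choose $\sigma$ with probability proportional to

$$
\det(I-S_\sigma^2)^2\ \prod_{i\in\sigma}\frac{\varepsilon^2\|Te_i\|^2}{20}.
$$

### 1.3. Restricted invertibility and earlier proofs

Averaging $\sum_{i\in\sigma}\mu_i$ against $\nu$ gives a weighted, two-sided form of the restricted invertibility principle of Bourgain and Tzafriri [3].

**Corollary 1.3** ([8]). *Let $T$ and $\varepsilon$ be as in Theorem 1.2, and let $\mu_i\ge0$ satisfy $\sum_i\mu_i\|Te_i\|^2<\infty$. Then some $\sigma\in\Sigma(T,\varepsilon)$ satisfies*

$$
\sum_{i\in\sigma}\mu_i\ \ge\ \frac{\varepsilon^2}{41}\sum_i\mu_i\|Te_i\|^2 .
$$

The argument of [8] runs in the opposite direction. It obtains the corollary from two substantial results: a weighted selection theorem of Szarek, and a theorem of Bourgain and Tzafriri on matrices with zero diagonal (Theorems 2.1 and 2.3 there). The measure is then produced by the Hahn–Banach theorem.

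Later, Spielman and Srivastava [7] proved the one-sided, unweighted principle by an elementary barrier method. Youssef [9] proved the two-sided estimate for $\mu_i\equiv1$, by an iteration which controls two moving barriers and a sequence of auxiliary coefficients. To reach Theorem 1.2 along this route, one must also handle arbitrary $\mu_i$ and then apply duality. Another source of random sets is to take a random block of a paving. This relies on the much deeper solution of the Kadison–Singer problem [6], of which algorithmic proofs are now available [4, 5].

The proof below uses none of these results. It involves no iteration and no duality, and it treats both sides of (1) and all sizes of $\|Te_i\|$ at once. Determinant weights have been used recently in related problems [1, 2, 5]; see Remark 2.4.

## 2. Proof of Theorem 1.2

We recall the Schur complement formulas.

**Lemma 2.1.** *Let $A$ be a positive definite matrix and $b$ a vector, and put*

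$$
B=\begin{pmatrix}A&b\\ b^*&1\end{pmatrix},\qquad t=b^*A^{-1}b\ge0 .
$$

*Then $\det B=(1-t)\det A$, and $B$ is positive definite if and only if $t<1$. In that case, the last coordinate of $B^{-1}\binom{x}{\xi}$ is $(\xi-b^*A^{-1}x)/(1-t)$.*

*Proof.* All three claims follow from the factorization

$$
B=L\begin{pmatrix}A&0\\0&1-t\end{pmatrix}L^*,\qquad L=\begin{pmatrix}I&0\\ b^*A^{-1}&1\end{pmatrix}.\qquad\square
$$

Until the last paragraph of the proof, all indices belong to a fixed finite set $V$ on which $Te_j\ne0$. Put

$$
u_j=\frac{Te_j}{\|Te_j\|},\qquad \lambda_j=\frac{\varepsilon^2\|Te_j\|^2}{20}.
$$

Let $S$ be the self-adjoint matrix with zero diagonal and with $S_{jk}=\varepsilon^{-1}\langle u_k,u_j\rangle$ for $j\ne k$. (Inner products are linear in the first argument.) Write $S_\sigma$ for its principal submatrix on $\sigma$, and $s_{\sigma,j}$ for the column $(S_{kj})_{k\in\sigma}$. For every vector $y$ indexed by $\sigma$,

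$$
\Big\|\sum_{k\in\sigma}y(k)u_k\Big\|^2=\|y\|^2+\varepsilon\langle S_\sigma y,y\rangle. \tag{3}
$$

Call $\sigma$ *good* if $\|S_\sigma\|<1$, that is, if both $I+S_\sigma$ and $I-S_\sigma$ are positive definite. Subsets of good sets are good. By (3) with $y(k)=a_k\|Te_k\|$, every good set belongs to $\Sigma(T,\varepsilon)$. Define

$$
w(\sigma)=\det(I+S_\sigma)^2\,\det(I-S_\sigma)^2\prod_{j\in\sigma}\lambda_j
$$

if $\sigma$ is good, and $w(\sigma)=0$ otherwise. The empty set is good and has weight $1$. Let $\nu_V$ be the probability measure proportional to $w$.

Lemma 2.1 tells us how the weight changes when an index is added. For a good set $\sigma$ and $j\notin\sigma$,

$$
w(\sigma\cup\{j\})=\lambda_j\,w(\sigma)\,(1-t^+_{\sigma,j})_+^2\,(1-t^-_{\sigma,j})_+^2, \tag{4}
$$

where $r_+=\max(r,0)$ and

$$
t^\pm_{\sigma,j}=s_{\sigma,j}^*(I\pm S_\sigma)^{-1}s_{\sigma,j}\ge0.
$$

This includes the case where $\sigma\cup\{j\}$ is not good, in which both sides of (4) vanish.

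Now fix an index $i$. Let $\mathcal F$ be the family of good sets which do not contain $i$, and put

$$
Z=\sum_{\sigma\in\mathcal F}w(\sigma),\qquad y^\pm_\sigma=(I\pm S_\sigma)^{-1}s_{\sigma,i}\quad(\sigma\in\mathcal F).
$$

The main point is that these vectors are short on average.

**Lemma 2.2.** *For each choice of sign, $\displaystyle\sum_{\sigma\in\mathcal F}w(\sigma)\|y_\sigma^\pm\|^2\le Z/8$.*

*Proof.* Fix the sign, write $y_\sigma=y_\sigma^\pm$, and denote the sum by $M$. For $\sigma\in\mathcal F$ let

$$
f_\sigma=u_i\mp\sum_{k\in\sigma}y_\sigma(k)u_k .
$$

By (3),

$$
\|f_\sigma\|^2\le 2+2(1+\varepsilon)\|y_\sigma\|^2\le2+4\|y_\sigma\|^2. \tag{5}
$$

Take $\tau\in\mathcal F$ and $j\in\tau$, and let $\sigma=\tau\setminus\{j\}$. Apply Lemma 2.1 with $A=I\pm S_\sigma$, $b=\pm s_{\sigma,j}$, $x=s_{\sigma,i}$ and $\xi=S_{ji}$. Since $j\notin\sigma\cup\{i\}$, it gives

$$
y_\tau(j)=\frac{S_{ji}\mp\sum_{k\in\sigma}S_{jk}\,y_\sigma(k)}{1-t^\pm_{\sigma,j}}
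=\frac{\langle f_\sigma,u_j\rangle}{\varepsilon\,(1-t^\pm_{\sigma,j})}.
$$

When we take the squared modulus and multiply by (4), the factor $(1-t^\pm_{\sigma,j})^2$ cancels. The factor with the opposite sign is at most $1$. Hence

$$
w(\tau)\,|y_\tau(j)|^2\le\frac{\lambda_j}{\varepsilon^2}\,w(\sigma)\,|\langle f_\sigma,u_j\rangle|^2=\frac1{20}\,w(\sigma)\,|\langle T^*f_\sigma,e_j\rangle|^2. \tag{6}
$$

Sum (6) over all pairs $(\tau,j)$ with $j\in\tau\in\mathcal F$. The left sides add up to $M$, and each pair $(\sigma,j)$ occurs at most once on the right. Using $\|T^*\|\le1$ and (5), we get

$$
M\le\frac1{20}\sum_{\sigma\in\mathcal F}w(\sigma)\|T^*f_\sigma\|^2\le\frac{2Z+4M}{20}.
$$

Since $M$ is a finite sum, this rearranges to $M\le Z/8$. $\square$

*Proof of Theorem 1.2.* For $\sigma\in\mathcal F$, the identity

$$
(I+S_\sigma)^{-1}+(I-S_\sigma)^{-1}=2(I-S_\sigma)^{-1}(I+S_\sigma)^{-1}
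$$

shows that

$$
t^+_{\sigma,i}+t^-_{\sigma,i}=2\langle y_\sigma^+,y_\sigma^-\rangle\le\|y_\sigma^+\|^2+\|y_\sigma^-\|^2 .
$$

Also, $(1-a)_+^2(1-b)_+^2\ge1-2a-2b$ for all $a,b\ge0$. So by (4) and Lemma 2.2, the total weight of the sets containing $i$ is

$$
\sum_{\sigma\in\mathcal F}w(\sigma\cup\{i\})\ \ge\ \lambda_i\sum_{\sigma\in\mathcal F}w(\sigma)\big(1-2\|y_\sigma^+\|^2-2\|y_\sigma^-\|^2\big)\ \ge\ \frac{\lambda_iZ}{2}.
$$

The sets not containing $i$ have total weight $Z$. As $\lambda_i\le1/20$, we conclude that

$$
\nu_V\{\sigma:i\in\sigma\}\ \ge\ \frac{\lambda_i}{2+\lambda_i}\ \ge\ \frac{\varepsilon^2}{41}\|Te_i\|^2\qquad\text{for every } i\in V. \tag{7}
$$

Inequality (2) is trivial when $Te_i=0$, so this proves the theorem in finite dimensions.

In infinite dimensions, take $V_n=\{j\le n:Te_j\ne0\}$ and regard each $\nu_{V_n}$ as a measure on the compact metrizable space $\{0,1\}^{\mathbb N}$. A subsequence converges weakly to a probability measure $\nu$. The family $\Sigma(T,\varepsilon)$ is closed, because any failure of (1) is witnessed by a finite subset of $\sigma$. It has full measure for every $\nu_{V_n}$, and therefore for $\nu$. Each event $\{\sigma:i\in\sigma\}$ is both open and closed, so (7) passes to the limit and gives (2). $\square$

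**Remark 2.3.** The formula also gives upper bounds. By (4), adding an index $j$ multiplies the weight by at most $\lambda_j$. Hence for every finite set $F$,

$$
\nu\{\sigma:F\subset\sigma\}\le\prod_{j\in F}\frac{\varepsilon^2\|Te_j\|^2}{20}.
$$

In particular, the probability in (2) lies between $\varepsilon^2\|Te_i\|^2/41$ and $\varepsilon^2\|Te_i\|^2/20$.

**Remark 2.4.** The closest precedent for the method that we know is the determinant weight on graph signings used by Jadbabaie, Saberi and Sra [5] for the Bilu–Linial problem. Beiruty [2] maximizes a score built from that weight, and adds vertices by Schur complements. Akbas and Sra [1] tilt a Gaussian measure by logarithmic barriers in their proof of the Matrix Spencer conjecture. Comparing configurations with and without one site is a standard device for hard-core models, as is the last formula of Lemma 2.1 in random matrix theory. The step specific to this note is (6). Because the determinants are *squared*, they cancel the denominator of $|y_\tau(j)|^2$, and the second moment $M$ is then bounded in terms of itself.
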